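\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dmu}{\,d\mu}
\newcommand{\avg}[1]{\frac{1}{\mu(#1)}\int_{#1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Converse to Cheeger's Theorem]{Failure of the Converse to Cheeger's Differentiability Theorem}
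\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in any complete doubling space with a Poincar\'e inequality, every positive measure subset of a Cheeger chart of dimension $k\geq 2$ contains a null set in which each Lipschitz map into $\bbR^{k-1}$ has a point of differentiability. The proof carries the method of almost maximal derivatives to spaces without straight lines, by deforming the measure rather than a curve. The point obtained is a Lebesgue point of the differential. The same argument gives null sets containing a Lebesgue point of every bounded divergence free vector field.
\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, the points where a Lipschitz map $\bbR^{k}\to\bbR^{m}$ is not differentiable form a null set. The converse problem asks whether every null set is contained in such a set. This is so if $k=1$ \cite{Zah} or $m\geq k=2$ \cite{ACP}, and Cs\"ornyei and Jones have announced it whenever $m\geq k$. In contrast, Preiss \cite{Pre} found a null set in the plane in which every real-valued Lipschitz function has a point of differentiability. Sets with this property are known as \emph{universal differentiability sets} (UDS), and they can be compact and of dimension one \cite{DM11,DM12,DyM}. Preiss and Speight \cite{PrS} later proved that the converse fails for all $m<k$.

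Cheeger \cite{Che} extended Rademacher's theorem to \emph{PI spaces}, namely complete metric spaces with a doubling measure and a Poincar\'e inequality. Such a space is covered, up to a null set, by charts $(U,\varphi)$ with $\varphi\colon X\to\bbR^{k}$, and Lipschitz maps are almost everywhere differentiable with respect to $\varphi$. This paper is concerned with the converse to Cheeger's theorem. To our knowledge, the published results beyond $\bbR^{k}$ treat particular spaces with an explicit structure. Null UDS for real-valued functions were found in Heisenberg groups \cite{PS17}, in Carnot groups of step two \cite{LPS}, in model filiform groups \cite{PS20}, and in Laakso space \cite{EPS}.

We first recall the technique of Pinamonti and Speight \cite{PS20}, which develops that of \cite{Pre,DM11} and is our starting point. They call a horizontal direction \emph{deformable} if lines in that direction can be bent through nearby points with little change of length and direction. They prove that an almost maximal derivative in such a direction forces differentiability. An iteration, in which the function is perturbed at each step, then produces an almost maximal derivative inside a prescribed null $G_{\delta}$ set.

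A general PI space has no lines to bend.  Moreover, a maximal directional derivative need not give differentiability even in explicit examples \cite{PS20,CPS}. We keep the two steps of the scheme but change what is deformed. We call a linear functional $\Lambda$ deformable if the \emph{measure} can be multiplied by oscillating weights which hardly affect the averages of $\langle\Lambda,Df\rangle$, uniformly in $f$ (Definition \ref{deform}). We show that in a $k$-dimensional chart every matrix of rank less than $k$ is deformable, which leads to our main result.

\begin{theorem}\label{main}
Let $(X,d,\mu)$ be a PI space and $(U,\varphi)$ a chart of dimension $k\geq 2$. Then every Borel set $E\subset U$ with $\mu(E)>0$ contains a $G_{\delta}$ set $N$ with $\mu(N)=0$ and the following property.

Every Lipschitz map $f\colon X\to\bbR^{k-1}$ is differentiable with respect to $\varphi$ at some $x\in N$. Moreover, $x$ can be chosen so that
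\begin{equation}\label{strong}
\lim_{r\to 0}\avg{B(x,r)}\Lip\big(f-Df(x)\varphi\big)\dmu=0.
\end{equation}
\end{theorem}

Thus the converse to Cheeger's theorem fails for $\bbR^{m}$-valued maps in every PI space that has a chart of dimension greater than $m$. Examples with $k\geq2$ include compact RCD spaces of finite essential dimension at least two (in particular such Ricci limit spaces and Alexandrov spaces), compact sub-Riemannian manifolds of rank at least two, and the carpets of \cite{MTW}. The Euclidean results above show that $k-1$ cannot in general be replaced by $k$.

In $\bbR^{k}$, Theorem \ref{main} strengthens the measure zero statement of \cite{PrS} in two ways. The set $N$ can be placed inside any set of positive measure, and $x$ is a Lebesgue point of $Df$. Both features come from our second result, which does not mention derivatives.

\begin{theorem}\label{abstract}
Let $\mu$ be a doubling measure on a complete metric space $X$, and let $K\subset X$ be compact with $\mu(K)>0$. Let $\cG$ be a family of Borel maps from $K$ to the closed unit ball of $\bbR^{q}$ whose deformable vectors are dense in $\bbR^{q}$.

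Then there is a $G_{\delta}$ set $N\subset K$ with $\mu(N)=0$ such that, for every $g\in\cG$, some $x\in N$ and $a\in\bbR^{q}$ satisfy
\begin{equation}\label{lebesgue}
\int_{B(x,r)\cap K}|g-a|\dmu+\mu(B(x,r)\setminus K)=o\big(\mu(B(x,r))\big)\qquad\mbox{as }r\to0.
\end{equation}
\end{theorem}

\begin{corollary}\label{afree}
Let $\mathcal{A}=\sum_{|\alpha|=l}A_{\alpha}\partial^{\alpha}$ be a constant coefficient operator acting on maps $\bbR^{k}\to\bbR^{q}$, and write $A(\xi)=\sum A_{\alpha}\xi^{\alpha}$. Suppose that the ranges of the matrices $A(\xi)^{T}$, $\xi\neq0$, have dense union in $\bbR^{q}$.

Then every set of positive measure in $\bbR^{k}$ has a null subset that contains a Lebesgue point of each bounded distributional solution of $\mathcal{A}g=0$. In particular, this holds for bounded divergence free vector fields.
\end{corollary}

Our method has two limitations. First, it gives neither compactness nor a dimension bound for $N$, unlike \cite{DM12,DyM,PrS,PS20}. Second, it does not treat charts of dimension one. There the converse holds for $\bbR$ \cite{Zah} and fails for Laakso space \cite{EPS}. We do not know whether it fails in every PI space whose measure is not $1$-rectifiable.

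Several other ingredients have earlier sources. The bound on the rank of a matrix is also what makes $m<k$ useful in \cite{PrS}. Singular doubling measures were used to obtain a UDS in \cite{EPS}, and their construction by lacunary products is classical; see \cite{KW} for metric spaces. In $\bbR^{k}$ no single singular measure satisfies Rademacher's theorem \cite{DR}, and we use countably many, choosing among them according to $f$. Our iteration is a form of the Borwein--Preiss variational principle \cite{BP}, whose use for differentiability is developed in \cite{LPT}.

The paper is arranged as follows. Section \ref{prelim} contains background and the definition of deformability. In Section \ref{secdeform} we find deformable directions in any chart (Proposition \ref{PIdeform}). In Section \ref{secweights} we use them to build concentrating weights (Lemma \ref{weights}) and define $N$. In Section \ref{secmax} we show that near an almost maximal point there are points of small oscillation in the open sets defining $N$ (Theorem \ref{almostmax}). In Section \ref{secconstruct} we carry out the iteration and prove the results stated above.

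\section{Preliminaries}\label{prelim}

\subsection{Basic notions in doubling spaces}

Throughout, $(X,d)$ is a complete metric space and balls are open. The Borel measure $\mu$ is \emph{doubling}, meaning that
\[0<\mu(B(x,2r))\leq C_{\mu}\,\mu(B(x,r))<\infty\qquad\mbox{for all }x\in X,\ r>0.\]
Closed bounded subsets of $X$ are then compact. We write $K_{r}=\{x:\dist(x,K)\leq r\}$.

It is convenient to average against the Lipschitz functions
\[\psi_{x,s}(y):=\min\{1,(2-d(x,y)/s)_{+}\},\]
which equal $1$ on $B(x,s)$ and vanish outside $B(x,2s)$. For a doubling measure $\nu$ put
\[A^{\nu}_{s}h(x):=\frac{\int\psi_{x,s}h\,d\nu}{\int\psi_{x,s}\,d\nu},\qquad M^{\nu}h(x):=\sup_{s>0}A^{\nu}_{s}|h|(x).\]
We omit the superscript when $\nu=\mu$. Doubling gives
\begin{align}
A_{s}h(y)&\leq CA_{4s}h(x)&&\mbox{if }h\geq0\mbox{ and }d(x,y)\leq2s,\label{compare}\\
|A_{s}h(x)-A_{s}h(y)|&\leq C\|h\|_{\infty}\,d(x,y)/s&&\mbox{if }d(x,y)\leq s.\label{contin}
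\end{align}
The Lebesgue differentiation theorem holds for $\nu$, and so do the maximal inequalities
\begin{equation}\label{maximal}
\nu\{M^{\nu}h>t\}\leq\frac{C}{t}\int|h|\,d\nu,\qquad\int(M^{\nu}h)^{2}\,d\nu\leq C\int h^{2}\,d\nu,
\end{equation}
see \cite[Theorems 1.8 and 2.2]{Hei}. In all these estimates $C$ depends only on the doubling constant of the measure involved.

\subsection{Differentiability in PI spaces}

We denote the Lipschitz constant of $f$ by $\LIP(f)$, and set
\[\Lip f(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.\]

\begin{definition}
We call $(X,d,\mu)$ a \emph{PI space} if there are $p,\lambda,C\geq1$ such that, for every Lipschitz $u\colon X\to\bbR$ and every ball $B=B(x,r)$,
\begin{equation}\label{poincare}
\avg{B}|u-u_{B}|\dmu\leq Cr\Big(\avg{\lambda B}(\Lip u)^{p}\dmu\Big)^{1/p}.
\end{equation}
Here $u_{B}$ is the mean of $u$ on $B$ and $\lambda B=B(x,\lambda r)$.
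\end{definition}

\begin{definition}
Let $\varphi\colon X\to\bbR^{k}$ be Lipschitz. A map $f\colon X\to\bbR^{m}$ is \emph{differentiable at $x$ with respect to $\varphi$} if there is a unique $m\times k$ matrix $Df(x)$ such that
\[f(y)-f(x)=Df(x)(\varphi(y)-\varphi(x))+o(d(x,y))\qquad\mbox{as }y\to x.\]
If $U$ is a Borel set of positive measure, then $(U,\varphi)$ is a \emph{chart of dimension $k$} when every Lipschitz $f\colon X\to\bbR$ is differentiable with respect to $\varphi$ almost everywhere in $U$.
\end{definition}

\begin{theorem}[Cheeger \cite{Che}, see also \cite{Kei}]
Every PI space is covered, up to a null set, by countably many charts. In each chart the differential of a Lipschitz function is measurable.
\end{theorem}

Let $(U,\varphi)$ and $E$ be as in Theorem \ref{main}. Uniqueness of the differential of the zero function shows that the seminorm $a\mapsto\Lip(a\cdot\varphi)(x)$ is a norm on $\bbR^{k}$ for almost every $x\in U$. We may therefore fix a compact set $K\subset E$ with $\mu(K)>0$, and a constant $C_{K}$, such that
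\begin{equation}\label{nondeg}
|a|\leq C_{K}\Lip(a\cdot\varphi)(x)\qquad\mbox{for all }x\in K,\ a\in\bbR^{k}.
\end{equation}
For Lipschitz $f\colon X\to\bbR$ and $a\in\bbR^{k}$ we then have, almost everywhere in $K$,
\begin{equation}\label{Dbounds}
|Df|\leq C_{K}\LIP(f),\qquad\Lip(f-a\cdot\varphi)\leq\LIP(\varphi)\,|Df-a|.
\end{equation}
We write $\partial_{v}f:=Df\cdot v$. The product and chain rules follow from the definition, as does the identity $\partial_{v}(a\cdot\varphi)=a\cdot v$.

\begin{lemma}\label{meantopoint}
Let $u$ be Lipschitz. If the left hand side of \eqref{poincare} for $B=B(x,r)$ is $o(r)$ as $r\to0$, then $\Lip u(x)=0$.
\end{lemma}

\begin{proof}
Fix $0<t<1/2$. Averaging over $B(y,tr)$ and using doubling gives
\[|u(y)-u_{B}|\leq tr\LIP(u)+C(t)\,o(r)\qquad\mbox{for }y\in B(x,r/2).\]
Hence $\Lip u(x)\leq4t\LIP(u)$, and $t$ is arbitrary.
\end{proof}

The next lemma is the closability of the differential \cite{Che,FHK}. We include the short argument.

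\begin{lemma}\label{weakcont}
For every $u\in L^{1}(K)$ and $L>0$,
\[\lim_{t\to0}\ \sup\Big\{\Big|\int_{K}u\,DF\dmu\Big|:\LIP(F)\leq L,\ \|F\|_{\infty}\leq t\Big\}=0.\]
\end{lemma}

\begin{proof}
Otherwise there are $L$-Lipschitz functions $F_{n}\to0$ uniformly, such that $DF_{n}$ converges weakly* in $L^{\infty}(K)$ to some $G\neq0$. By Mazur's lemma we may pass to convex combinations and assume that $DF_{n}\to G$ almost everywhere in $K$.

Let $x\in K$ be a density point of $K$ and a Lebesgue point of $G$, and put $a=G(x)$. Apply \eqref{poincare} to $F_{n}-a\cdot\varphi$ on $B=B(x,r)$, use \eqref{Dbounds}, and let $n\to\infty$. This bounds the mean oscillation of $a\cdot\varphi$ on $B$ by
\[Cr\Big(\avg{\lambda B}\big(|G-a|^{p}\one_{K}+\one_{X\setminus K}\big)\dmu\Big)^{1/p}=o(r).\]
Lemma \ref{meantopoint} and \eqref{nondeg} give $a=0$. Thus $G=0$ almost everywhere, a contradiction.
\end{proof}

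\subsection{Deformable directions}

\begin{definition}\label{deform}
Let $K\subset X$ be compact with $\mu(K)>0$, and let $\cG$ be a family of Borel maps from $K$ to the closed unit ball of $\bbR^{q}$. A vector $\Lambda\in\bbR^{q}$ is \emph{deformable} for $\cG$ if there are $c>0$ and Lipschitz functions $\omega_{n}\colon X\to[-1,1]$ such that, for every $u\in L^{1}(K)$,
\begin{enumerate}
\item $\int_{K}u\,\omega_{n}\dmu\to0$,
\item $\sup_{g\in\cG}\big|\int_{K}u\,\omega_{n}\langle\Lambda,g\rangle\dmu\big|\to0$,
\item $\liminf_{n}\int_{K}u\,\omega_{n}^{2}\dmu\geq c\int_{K}u\dmu$ if $u\geq0$.
\end{enumerate}
\end{definition}

All the factors multiplying $u$ are uniformly bounded. It therefore suffices to check (1) and (2) on a dense subset of $L^{1}(K)$, and (3) on a dense subset of its positive cone. For the same reason, the convergence in (1) and (2) is uniform on relatively compact subsets of $L^{1}(K)$.

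\section{Deformability in PI spaces}\label{secdeform}

In this section $X$ is a PI space, $k\geq2$, and $K$ satisfies \eqref{nondeg}. Constants $C$ may depend on $X$, $\varphi$ and $K$.

In Euclidean space one can take $\omega_{n}(x)=\cos(n\,\xi\cdot x)$ and integrate by parts in directions orthogonal to $\xi$. In a chart no integration by parts formula is available. We use Lemma \ref{weakcont} in its place, and choose the frequency separately on each of many small balls.

\begin{proposition}\label{PIdeform}
Let $\xi\in\bbR^{k}$ be a unit vector. There are $c>0$ and Lipschitz functions $\omega_{n}\colon X\to[-1,1]$ which satisfy conditions (1) and (3) of Definition \ref{deform}, and such that for every $u\in L^{1}(K)$
\begin{equation}\label{annihilate}
\sup\Big\{\Big|\int_{K}u\,\omega_{n}\,\partial_{v}f\dmu\Big|:\LIP(f)\leq1,\ |v|\leq1,\ v\perp\xi\Big\}\to0.
\end{equation}
\end{proposition}

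\begin{proof}
Put $h=\xi\cdot\varphi$, so that $\partial_{\xi}h=1$ and $\partial_{v}h=0$ for $v\perp\xi$. Given $\eta,\rho\in(0,1)$, we construct a Lipschitz function $\omega=\omega_{\eta,\rho}\colon X\to[-1,1]$ with the following two properties. For every bounded Lipschitz $u$,
\begin{equation}\label{goal1}
\limsup_{\rho\to0}\ \sup_{f,v}\Big|\int_{K}u\,\omega\,\partial_{v}f\dmu\Big|\leq C\eta\|u\|_{\infty},
\end{equation}
where $f,v$ are as in \eqref{annihilate}. If also $u\geq0$, then
\begin{equation}\label{goal2}
\liminf_{\rho\to0}\int_{K}u\,\omega^{2}\dmu\geq c\int_{K}u\dmu-C\eta\|u\|_{\infty}.
\end{equation}
Here $c>0$ and $C$ are independent of $\eta$ and $u$.

This suffices. Take $\eta=1/n$ and choose $\rho$ by a diagonal argument over a countable dense family of functions $u$. We obtain \eqref{annihilate} and condition (3). Condition (1) follows from \eqref{annihilate} by taking a unit vector $v\perp\xi$ and a multiple of $f=v\cdot\varphi$.

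\smallskip
\emph{Construction of $\omega$.}
Let $\{z_{\alpha}\}$ be a maximal $\eta\rho$-separated subset of $X$, and set
\[\chi_{\alpha}:=\frac{\psi_{z_{\alpha},\eta\rho}}{\sum_{\beta}\psi_{z_{\beta},\eta\rho}},\qquad Sf:=\sum_{\alpha}f(z_{\alpha})\chi_{\alpha}.\]
The $\chi_{\alpha}$ form a partition of unity with bounded overlap, and $\LIP(\chi_{\alpha})\leq C/(\eta\rho)$. If $\LIP(f)\leq1$, then
\begin{equation}\label{smoothing}
\|f-Sf\|_{\infty}\leq2\eta\rho,\qquad\LIP(Sf)\leq C.
\end{equation}
Indeed, the first bound is immediate and implies the second for pairs $x,y$ with $d(x,y)>\eta\rho$. For the other pairs use
\[Sf(x)-Sf(y)=\sum_{\alpha}(f(z_{\alpha})-f(x))(\chi_{\alpha}(x)-\chi_{\alpha}(y)).\]

Next let $\{x_{i}\}$ be a maximal $3\rho$-separated subset of $K$. Put $B_{i}=B(x_{i},\rho)$ and $\zeta_{i}=(1-d(\cdot,x_{i})/\rho)_{+}$. The balls $B_{i}$ are at mutual distance at least $\rho$, and the balls $3B_{i}$ cover $K$.

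Let $I_{i}$ be the set of $\alpha$ for which $\chi_{\alpha}$ does not vanish identically on $B_{i}$. Such $z_{\alpha}$ lie in $3B_{i}$, so the cardinality of $I_{i}$ is bounded in terms of $\eta$ and $C_{\mu}$. If $\LIP(f)\leq1$, then almost everywhere in $B_{i}\cap K$
\begin{equation}\label{span}
D(Sf)=\sum_{\alpha\in I_{i}}t_{\alpha}\,\rho D\chi_{\alpha},\qquad t_{\alpha}:=\frac{f(z_{\alpha})-f(x_{i})}{\rho}\in[-3,3].
\end{equation}

For positive integers $n$ let $b_{n}=\cos(nh/(\eta\rho))$. For fixed $i$, the vectors
\[\Big(\frac{1}{\mu(B_{i})}\int_{K}\zeta_{i}\,b_{n}\,\rho D\chi_{\alpha}\dmu\Big)_{\alpha\in I_{i}},\qquad n=1,2,\ldots,\]
lie in a cube whose side and dimension are bounded independently of $\rho$ and $i$. By the pigeonhole principle there is $J=J(\eta)$, independent of $\rho$ and $i$, and there are $1\leq n_{i}<n_{i}'\leq J$, such that
\begin{equation}\label{pigeon}
\omega^{i}:=\tfrac12\zeta_{i}(b_{n_{i}}-b_{n_{i}'})\qquad\mbox{satisfies}\qquad\sum_{\alpha\in I_{i}}\Big|\int_{K}\omega^{i}\rho D\chi_{\alpha}\dmu\Big|\leq\eta\mu(B_{i}).
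\end{equation}
Define $\omega=\sum_{i}\omega^{i}$. Then $|\omega|\leq1$ and $\LIP(\omega)\leq C(\eta)/\rho$. Since $\partial_{v}b_{n}=0$ for $v\perp\xi$, we also have the following bound, whose constant does not depend on $\eta$:
\begin{equation}\label{slow}
|\partial_{v}\omega|\leq C/\rho\quad\mbox{almost everywhere in }K,\qquad\mbox{if }v\perp\xi,\ |v|\leq1.
\end{equation}

\smallskip
\emph{Proof of \eqref{goal1}.}
Write $e=f-Sf$. The product rule gives
\[u\,\omega\,\partial_{v}f=\partial_{v}(u\omega e)-e\,\partial_{v}(u\omega)+u\,\omega\,\partial_{v}(Sf).\]
We integrate the three terms over $K$ separately.

By \eqref{smoothing}, the function $u\omega e$ is bounded by $2\rho\|u\|_{\infty}$, and its Lipschitz constant is bounded independently of $\rho$ and $f$. By Lemma \ref{weakcont}, the first integral tends to zero as $\rho\to0$, uniformly in $f$ and $v$.

By \eqref{smoothing} and \eqref{slow}, the second term is bounded by $C\eta\|u\|_{\infty}+C\rho\LIP(u)$.

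In the third term we replace $u$ by $u(x_{i})$ on $B_{i}$, with total error at most $C\rho\LIP(u)$. By \eqref{span} and \eqref{pigeon}, the remaining integral is bounded by
\[3\eta\|u\|_{\infty}\sum_{i}\mu(B_{i})\leq3\eta\|u\|_{\infty}\,\mu(K_{1}).\]
This proves \eqref{goal1}.

\smallskip
\emph{Proof of \eqref{goal2}.}
We use the identity
\[(\cos nt-\cos n't)^{2}=1+\tfrac12\cos2nt+\tfrac12\cos2n't-\cos(n'+n)t-\cos(n'-n)t.\]
It shows that $\omega^{2}-\frac14\sum_{i}\zeta_{i}^{2}$ is a fixed linear combination of four functions of the form
\[Z=\sum_{i}\zeta_{i}^{2}\cos\frac{m_{i}h}{\eta\rho},\qquad m_{i}\geq1.\]
For such a $Z$ let
\[F=\sum_{i}\frac{\eta\rho}{m_{i}}\,\zeta_{i}^{2}\sin\frac{m_{i}h}{\eta\rho}.\]
Then $\|F\|_{\infty}\leq\rho$, $\LIP(F)\leq C$, and $|Z-\partial_{\xi}F|\leq C\eta$ almost everywhere in $K$. Lemma \ref{weakcont} yields $\limsup_{\rho\to0}|\int_{K}uZ\dmu|\leq C\eta\|u\|_{\infty}$.

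It remains to bound the main term. Doubling gives $\int\zeta_{i}^{2}\dmu\geq4c\,\mu(3B_{i})$ for some $c=c(C_{\mu})>0$. The balls $3B_{i}$ cover $K$, the function $u$ is uniformly continuous, and $\mu(K_{\rho}\setminus K)\to0$. Therefore
\[\liminf_{\rho\to0}\frac14\int_{K}u\sum_{i}\zeta_{i}^{2}\dmu\geq c\int_{K}u\dmu,\]
which completes the proof.
\end{proof}

\section{Concentrating weights and the null set}\label{secweights}

The Poincar\'e inequality is not used again until the proof of Theorem \ref{main}. We work in the following setting.

\begin{assumptions}
The space $X$, the measure $\mu$, the set $K$ and the family $\cG$ are as in Theorem \ref{abstract}. Each $g\in\cG$ is extended by zero outside $K$. Constants $C$ depend only on $C_{\mu}$.
\end{assumptions}

\begin{lemma}\label{weights}
Let $\Gamma$ be deformable with $|\Gamma|\leq1$, and let $0<\theta\leq1/8$. Put
\[\cT=\{1,\one_{K}\}\cup\{\langle\Gamma,g\rangle:g\in\cG\}.\]
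There are continuous functions $w_{n}\colon X\to(0,\infty)$ such that the measures $\nu_{n}=w_{n}\mu$ have the following properties.
\begin{enumerate}
\item Each $\nu_{n}$ is doubling with constant at most $C$.
\item $|A^{\nu_{n}}_{s}h(x)-A_{s}h(x)|\leq16\theta$ for all $h\in\cT$, $x\in X$ and $s>0$.
\item $\inf_{n}\nu_{n}(B)>0$ for every ball $B$.
\item $\int_{K}\sqrt{w_{n}}\dmu\leq2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c$ and $\omega_{n}$ from Definition \ref{deform}, and multiply $\omega_{n}$ by $(1-n\dist(\cdot,K))_{+}$. The new functions are unchanged on $K$, vanish outside $K_{1}$, and tend to zero pointwise outside $K$. Hence
\begin{equation}\label{uniform}
\sup_{h\in\cT}\Big|\int_{X}u\,\omega_{n}h\dmu\Big|\to0,
\end{equation}
uniformly for $u$ in relatively compact subsets of $L^{1}(K_{1})$.

\smallskip
\emph{Construction of the weights.}
Start with $w_{0}=1$ and $r_{1}=\infty$. Suppose that a positive Lipschitz function $w_{n-1}$ and a radius $r_{n}$ are given. We choose a term $\sigma_{n}$ of the sequence $(\omega_{j})$ such that
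\begin{equation}\label{choice1}
\Big|\int\psi_{x,s}\,w_{n-1}\sigma_{n}h\dmu\Big|\leq4^{-n}\int\psi_{x,s}\dmu\qquad\mbox{for }x\in X,\ r_{n}\leq s<\infty,\ h\in\cT,
\end{equation}
and such that $w_{n}:=w_{n-1}(1+\theta\sigma_{n})$ satisfies
\begin{equation}\label{choice2}
\int_{K}\sqrt{w_{n}}\dmu\leq\Big(1-\frac{c\theta^{2}}{32}\Big)\int_{K}\sqrt{w_{n-1}}\dmu.
\end{equation}

Every sufficiently late term will do. For \eqref{choice1}, note that $\int\psi_{x,s}\dmu$ is bounded away from zero among those $\psi_{x,s}$ with $s\geq r_{n}$ that do not vanish identically on $K_{1}$. The functions $\psi_{x,s}w_{n-1}/\int\psi_{x,s}\dmu$ are therefore uniformly bounded and equi-Lipschitz on $K_{1}$, so \eqref{uniform} applies. For \eqref{choice2}, use $\sqrt{1+t}\leq1+t/2-t^{2}/16$ for $|t|\leq1/2$, together with conditions (1) and (3) of Definition \ref{deform} for $u=\sqrt{w_{n-1}}$.

The function $w_{n}$ is Lipschitz and $2^{-n}\leq w_{n}\leq2^{n}$. We can thus choose $0<r_{n+1}\leq\min\{1,r_{n}/2\}$ such that
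\begin{equation}\label{choice3}
|w_{n}(y)-w_{n}(x)|\leq\theta w_{n}(x)\qquad\mbox{whenever }d(x,y)\leq2r_{n+1}.
\end{equation}

\smallskip
\emph{Estimate on a ball.}
Fix $m\geq1$, $x\in X$ and $s>0$. Let $n\geq1$ satisfy $r_{n+1}<s\leq r_{n}$, and put
\[\kappa=\kappa(x,s):=w_{\min\{n-1,m\}}(x)\geq2^{-n}.\]
We claim that
\begin{equation}\label{ballestimate}
\Big|\int\psi_{x,s}\,(w_{m}-\kappa)\,h\dmu\Big|\leq4\theta\kappa\int\psi_{x,s}\dmu\qquad\mbox{for }h\in\cT.
\end{equation}
If $n>m$, this follows from \eqref{choice3}. If $n\leq m$, then \eqref{choice3} and $|\sigma_{n}|\leq1$ give $|w_{n}-\kappa|\leq3\theta\kappa$ on $B(x,2s)$. Also
\[w_{m}-w_{n}=\theta\sum_{l=n+1}^{m}w_{l-1}\sigma_{l},\]
and $s\geq r_{l}$ for each $l$ in this sum. By \eqref{choice1}, the sum contributes at most $\theta4^{-n}\int\psi_{x,s}\dmu\leq\theta\kappa\int\psi_{x,s}\dmu$. This proves the claim.

\smallskip
\emph{Conclusion.}
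Taking $h=1$ in \eqref{ballestimate} gives
\begin{equation}\label{mass}
\tfrac12\kappa\int\psi_{x,s}\dmu\leq\int\psi_{x,s}\,d\nu_{m}\leq\tfrac32\kappa\int\psi_{x,s}\dmu.
\end{equation}
This implies (3), because $\kappa\geq2^{-n}$ and $n$ does not depend on $m$. Dividing the estimate \eqref{ballestimate} for $h$ by the one for $1$ bounds the difference in (2) by $8\theta/(1-4\theta)\leq16\theta$.

The indices $n$ associated with $2s$ and $s/2$ differ by at most two, so $\kappa(x,2s)\leq4\kappa(x,s/2)$. Hence \eqref{mass} gives
\[\nu_{m}(B(x,2s))\leq\int\psi_{x,2s}\,d\nu_{m}\leq C\int\psi_{x,s/2}\,d\nu_{m}\leq C\nu_{m}(B(x,s)),\]
which is (1). By \eqref{choice2}, property (4) holds after passing to a subsequence.
\end{proof}

We can now define the null set. Choose a countable set of deformable vectors that is dense in the closed unit ball of $\bbR^{q}$. List as $(\Gamma_{i},\theta_{i})$, $i\geq1$, all pairs consisting of one of these vectors and a rational number in $(0,1/8]$. Let $w_{n}^{i}$ be the corresponding weights.

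\begin{notation}\label{defN}
For $j\geq1$ set
\[O_{j}:=\bigcup_{i\geq1}\ \bigcup_{n\geq i+j}\{w_{n}^{i}>1\},\qquad N:=K\cap\bigcap_{j\geq1}O_{j}.\]
\end{notation}

Each $O_{j}$ is open. Lemma \ref{weights}(4) gives $\mu(K\cap\{w^{i}_{n}>1\})\leq2^{-n}$, so $\mu(K\cap O_{j})\leq2^{1-j}$. Thus $N$ is a $G_{\delta}$ set of measure zero. Since $w\leq\sqrt{w}$ where $w\leq1$, we also have
\begin{equation}\label{concentrate}
\int_{K\setminus O_{j}}w_{n}^{i}\dmu\leq2^{-n}\qquad\mbox{for }n\geq i+j.
\end{equation}

\section{Almost maximality and the UDS}\label{secmax}

\begin{notation}
Fix a member $g'$ of $\cG$, and put $g:=(g',\one_{X\setminus K})\colon X\to\bbR^{q+1}$, so that $|g|\leq1$. For $b\in\bbR^{q+1}$ with $|b|\leq1$ and $r>0$, let
\[\delta_{b,r}(y):=\sup_{0<s\leq r}A_{s}\big(|g-b|^{2}\big)(y)\in[0,4].\]
Let $\cL$ be the set of points $y$ such that $\delta_{g(y),r}(y)\to0$ as $r\to0$.
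\end{notation}

By \eqref{contin}, each $\delta_{b,r}$ is lower semicontinuous. The set $\cL$ has full measure, and
\begin{equation}\label{pointwise}
|g(y)-b|^{2}\leq\delta_{b,r}(y)\qquad\mbox{for }y\in\cL.
\end{equation}

If $|g|$ attains its maximum at $x_{0}$ and $a=g(x_{0})$, then $\langle2a,g-a\rangle+|g-a|^{2}\leq0$ everywhere. Condition \eqref{amax} below relaxes this inequality and is our version of almost maximality. As in \cite{Pre,PS20}, a competing point may do better than $x_{0}$ provided that $g$ oscillates enough around it.

\begin{theorem}\label{almostmax}
There are $c_{*},\varepsilon_{*}\in(0,1)$ and $C_{*}>0$, depending only on $C_{\mu}$, with the following property. Let $x_{0}\in K\cap\cL$, $a=g(x_{0})$, $0<\varepsilon<\varepsilon_{*}$ and $\rho>0$. Let $\Lambda\in\bbR^{q+1}$ with $|\Lambda|\leq9$. Suppose that $\delta_{a,16\rho}(x_{0})\leq\varepsilon^{2}$ and
\begin{equation}\label{amax}
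\langle\Lambda,g(y)-a\rangle+|g(y)-a|^{2}\leq\varepsilon+c_{*}\,\delta_{a,\rho}(y)^{2}\quad\mbox{for almost every }y\in B(x_{0},\rho).
\end{equation}
Then for every $j$ there is $y\in\cL\cap K\cap O_{j}\cap B(x_{0},\rho)$ with $\delta_{a,\rho}(y)\leq C_{*}\sqrt{\varepsilon}$.
\end{theorem}

\begin{proof}
Write
\[\ell=\langle\Lambda,g-a\rangle,\qquad H=|g-a|^{2},\qquad\delta=\delta_{a,\rho}.\]
Then $H\leq4$ and $|\ell|\leq9\sqrt{H}\leq18$. The constants $C$ below do not depend on $c_{*}$. By \eqref{compare} and the hypothesis at $x_{0}$,
\begin{equation}\label{large}
A_{s}H(x)\leq C\varepsilon^{2}\quad\mbox{and}\quad A_{s}|\ell|(x)\leq C\varepsilon\qquad\mbox{if }d(x,x_{0})\leq2s\mbox{ and }s\leq4\rho.
\end{equation}

\smallskip
\emph{Averages of $\ell$ control the oscillation of $g$.}
We claim that, if $c_{*}$ is small enough, then
\begin{equation}\label{step1}
\delta(x)\leq C\varepsilon+2\sup_{s\leq\rho/16}|A_{s}\ell(x)|\qquad\mbox{for every }x\in B(x_{0},\rho/8).
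\end{equation}
Fix such a point $x$ and put $I=\delta_{a,4\rho}(x)\leq4$. For $\rho/16\leq s\leq4\rho$, \eqref{large} gives $A_{s}H(x)\leq C\varepsilon$. For $s<\rho/16$ we have $B(x,2s)\subset B(x_{0},\rho)$, so averaging \eqref{amax} gives
\begin{equation}\label{averaged}
A_{s}H(x)\leq\varepsilon+|A_{s}\ell(x)|+c_{*}A_{s}(\delta^{2})(x).
\end{equation}

To estimate the last term, let $y\in B(x,2s)$. If $s\leq t\leq\rho$, then \eqref{compare} gives $A_{t}H(y)\leq CA_{4t}H(x)\leq CI$. If $t<s$, then $\psi_{y,t}$ vanishes outside $B(x,4s)$. Hence
\[\delta(y)\leq CI+M(H\one_{B(x,4s)})(y).\]
By \eqref{maximal} and doubling,
\[A_{s}(\delta^{2})(x)\leq CI^{2}+CA_{4s}(H^{2})(x)\leq CI.\]
Substituting in \eqref{averaged} and taking the supremum over $s\leq4\rho$, we find
\[I\leq C\varepsilon+\sup_{s\leq\rho/16}|A_{s}\ell(x)|+Cc_{*}I.\]
This proves \eqref{step1} when $Cc_{*}\leq1/2$.

\smallskip
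\emph{Choice of the measure.}
Write $\Lambda=(\Lambda',t)\in\bbR^{q}\times\bbR$, and choose $i$ with $|\Lambda'-9\Gamma_{i}|\leq\varepsilon$ and $\theta_{i}\leq\varepsilon$. Let $\nu=w_{n}^{i}\mu$, where $n\geq i+j$ will be fixed at the end. This measure has the same null sets as $\mu$, and its doubling constant is at most $C$.

Up to a uniform error $\varepsilon$, the function $\ell$ is a combination of $1$, $\one_{K}$ and $\langle\Gamma_{i},g'\rangle$ with bounded coefficients. Lemma \ref{weights}(2) therefore gives
\begin{equation}\label{sameaverage}
|A_{s}^{\nu}\ell(x)-A_{s}\ell(x)|\leq C\varepsilon\qquad\mbox{for all }x\in X,\ s>0.
\end{equation}

For $0<R\leq\rho/16$ put $M_{R}=M^{\nu}(\ell\one_{B(x_{0},4R)})$, and let $x\in B(x_{0},2R)$. In \eqref{step1} we estimate the scales $s\geq R$ by \eqref{large} and the scales $s<R$ by \eqref{sameaverage}. We obtain
\begin{equation}\label{deltaM}
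\delta(x)\leq C\varepsilon+2M_{R}(x)\qquad\mbox{for }x\in B(x_{0},2R).
\end{equation}

\smallskip
\emph{The function $\ell$ is small in $\nu$-mean.}
By \eqref{amax} and \eqref{deltaM},
\[\ell_{+}\leq C\varepsilon+Cc_{*}M_{R}^{2}\qquad\mbox{almost everywhere in }B(x_{0},2R).\]
By \eqref{large} and \eqref{sameaverage}, $|A_{R}^{\nu}\ell(x_{0})|\leq C\varepsilon$. Put $J(R)=A^{\nu}_{R}|\ell|(x_{0})$. Using $|\ell|=2\ell_{+}-\ell$, then \eqref{maximal} for $\nu$, and finally $|\ell|\leq18$, we get
\[J(R)\leq C\varepsilon+Cc_{*}A^{\nu}_{4R}(\ell^{2})(x_{0})\leq C\varepsilon+Cc_{*}J(4R).\]

We now fix $c_{*}$ so small that \eqref{step1} holds and the coefficient of $J(4R)$ is at most $1/2$. Iteration gives $J(R)\leq C\varepsilon+18\cdot2^{-l}$ whenever $4^{l}R\leq\rho/16$. Hence we can fix $R\leq\rho/16$, depending on $\rho$ and $\varepsilon$ but not on $n$, such that $J(4R)\leq C\varepsilon$.

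\smallskip
\emph{Conclusion.}
Let $B=B(x_{0},R)$. We discard three subsets of $B$. First, \eqref{maximal} and the bound on $J(4R)$ give
\[\nu\{M_{R}>\sqrt{\varepsilon}\}\leq C\sqrt{\varepsilon}\,\nu(B).\]
Second, the last coordinate of $a$ is zero, so $\one_{X\setminus K}\leq H$. By Lemma \ref{weights}(2), $A^{\nu}_{R}\one_{X\setminus K}(x_{0})\leq\varepsilon^{2}+16\varepsilon$, and thus
\[\nu(B\setminus K)\leq C\varepsilon\,\nu(B).\]
Third, by \eqref{concentrate} and Lemma \ref{weights}(3), we can choose $n$ so large that
\[\nu(K\setminus O_{j})\leq\nu(B)/4.\]

If $\varepsilon_{*}$ is small enough, these three sets have total measure at most $\nu(B)/2$. Hence there is $y\in\cL\cap K\cap O_{j}\cap B$ with $M_{R}(y)\leq\sqrt{\varepsilon}$. By \eqref{deltaM}, this point has the required property.
\end{proof}

\section{Construction of an almost maximal derivative}\label{secconstruct}

We keep the notation of Section \ref{secmax}. We will maximize $|g|^{2}$ after subtracting penalties which force the averages of $g$ to converge.

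\begin{notation}
For $|b|\leq1$, $r>0$ and $y\in\cL$, put
\[P_{b,r}(y):=|g(y)-b|^{2}+\big(\delta_{b,r}(y)-|g(y)-b|^{2}\big)^{4}.\]
For $|b|\leq1$ and $0\leq D\leq4$, let
\[Q_{b,D}(z):=|z-b|^{2}+(D-|z-b|^{2})^{4},\qquad z\in\bbR^{q+1}.\]
On the unit ball, the gradients and Hessians of the polynomials $Q_{b,D}$ have norm at most an absolute constant $C_{0}\geq1$. Fix $c_{0}=\min\{1/C_{0},\,c_{*}/8^{4}\}$.

A function $V\colon\cL\to\bbR$ is \emph{admissible} if it has the form
\[V=2|g|^{2}-4\cdot\one_{X\setminus K}-\sum_{i=1}^{l}c_{i}P_{a_{i},\rho_{i}},\qquad l\geq0,\quad c_{i}>0,\quad\sum_{i=1}^{l}c_{i}\leq c_{0}.\]
Suprema of such functions are always taken over points of $\cL$.
\end{notation}

The following lemma shows that the supremum of an admissible function can be approached inside each $O_{j}$, however small its measure.

\begin{lemma}\label{transfer}
Let $V$ be admissible and let $G\subset X$ be open with $\sup_{G}V>-1$. Then
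\[\sup_{G\cap K\cap O_{j}}V=\sup_{G}V\qquad\mbox{for every }j.\]
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\varepsilon_{*}$, and choose $x_{0}\in\cL\cap G$ with $V(x_{0})>\sup_{G}V-\varepsilon/2$. Since $V\leq-2$ outside $K$, we have $x_{0}\in K$. Put $a=g(x_{0})$ and $D_{i}=\delta_{a_{i},\rho_{i}}(x_{0})$. We will use the elementary bound
\begin{equation}\label{four}
\big||z-a_{i}|^{2}-|z'-a_{i}|^{2}\big|\leq4|z-z'|\qquad\mbox{for }|z|,|z'|\leq1.
\end{equation}

\smallskip
\emph{Large scales.}
Let $t=\varepsilon/1000$. We claim that, for all sufficiently small $\rho$ and each $i$,
\begin{equation}\label{largescales}
A_{s}(|g-a_{i}|^{2})(y)\leq D_{i}+t\qquad\mbox{if }y\in B(x_{0},\rho)\mbox{ and }\rho\leq s\leq\rho_{i}.
\end{equation}
Indeed, \eqref{four}, \eqref{pointwise} and \eqref{compare} bound the left hand side by
\[|a-a_{i}|^{2}+4A_{s}|g-a|(y)\leq D_{i}+CA_{4s}|g-a|(x_{0}).\]
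Since $x_{0}\in\cL$, this proves \eqref{largescales} for all $s$ up to some $r>0$ which does not depend on $\rho$. For $s\geq r$ and $\rho\leq r$, \eqref{contin} bounds the left hand side by $D_{i}+C\rho/r$. The claim follows.

Fix $\rho$ such that \eqref{largescales} holds, $B(x_{0},\rho)\subset G$, and $\delta_{a,16\rho}(x_{0})\leq\varepsilon^{2}$. Write $\delta=\delta_{a,\rho}$.

\smallskip
\emph{Small scales.}
Let $y\in\cL\cap B(x_{0},\rho)$ and $e_{i}=|g(y)-a_{i}|^{2}$. For $s\leq\rho$, \eqref{four} and \eqref{pointwise} give
\[A_{s}(|g-a_{i}|^{2})(y)-e_{i}\leq4A_{s}|g-a|(y)+4|g(y)-a|\leq8\delta(y)^{1/2}.\]
Together with \eqref{largescales} and \eqref{pointwise}, this shows that
\[0\leq\delta_{a_{i},\rho_{i}}(y)-e_{i}\leq\max\{D_{i}+t-e_{i},\ 8\delta(y)^{1/2}\}.\]
We take fourth powers. Since $|D_{i}-e_{i}|\leq4$, we have $(D_{i}+t-e_{i})^{4}\leq(D_{i}-e_{i})^{4}+500t$, and so
\begin{equation}\label{penalty}
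P_{a_{i},\rho_{i}}(y)\leq Q_{a_{i},D_{i}}(g(y))+\varepsilon/2+8^{4}\delta(y)^{2}.
\end{equation}

\smallskip
\emph{Application of Theorem \ref{almostmax}.}
Define
\[F(z)=2|z|^{2}-4z_{q+1}-\sum_{i=1}^{l}c_{i}Q_{a_{i},D_{i}}(z),\qquad\Lambda=\nabla F(a).\]
Then $F(a)=V(x_{0})$. By the choice of $c_{0}$, we have $|\Lambda|\leq9$, and the Hessian of $F$ is at least twice the identity on the unit ball. Hence \eqref{penalty} yields, for $y\in\cL\cap B(x_{0},\rho)$,
\begin{equation}\label{lowerV}
V(y)\geq V(x_{0})+\langle\Lambda,g(y)-a\rangle+|g(y)-a|^{2}-\varepsilon/2-c_{*}\delta(y)^{2}.
\end{equation}

Since $V(y)<V(x_{0})+\varepsilon/2$, condition \eqref{amax} holds. Theorem \ref{almostmax} provides a point $y\in\cL\cap K\cap O_{j}\cap B(x_{0},\rho)$ with $\delta(y)\leq C_{*}\sqrt{\varepsilon}$. By \eqref{lowerV} and \eqref{pointwise}, this point satisfies $V(y)\geq V(x_{0})-C\varepsilon^{1/4}$. Letting $\varepsilon\to0$ proves the lemma.
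\end{proof}

\begin{algorithm}\label{alg}
Let $c_{j}=2^{-j}c_{0}$ for $j\geq1$. Put $G_{0}=X$, $V_{0}=2|g|^{2}-4\cdot\one_{X\setminus K}$ and $S_{0}=\sup_{X}V_{0}$. For $j\geq1$ one can choose successively
\begin{enumerate}
\item a point $y_{j}\in\cL\cap G_{j-1}\cap K\cap O_{j}$ with $V_{j-1}(y_{j})>S_{j-1}-2^{-j}c_{j}$,
\item $a_{j}=g(y_{j})$ and $\rho_{j}>0$ such that $P_{j}:=P_{a_{j},\rho_{j}}$ satisfies $P_{j}(y_{j})\leq2^{-j}$,
\item a ball $G_{j}$ with centre $y_{j}$ and radius at most $2^{-j}$, with $\overline{G_{j}}\subset G_{j-1}\cap O_{j}$,
\item $V_{j}=V_{j-1}-c_{j}P_{j}$ and $S_{j}=\sup_{G_{j}}V_{j}$.
\end{enumerate}
These choices satisfy
\begin{equation}\label{values}
S_{j}\geq V_{j}(y_{j})\geq S_{j-1}-2^{1-j}c_{j}.
\end{equation}
\end{algorithm}

\begin{proof}
Each $V_{j}$ is admissible. Choice (1) is possible by Lemma \ref{transfer} as long as $S_{j-1}>-1$. Choice (2) is possible because $y_{j}\in\cL$, and (3) because $G_{j-1}\cap O_{j}$ is open. Inequality \eqref{values} follows from (1) and (2). Finally, $S_{0}\geq0$ since $\mu(K)>0$, so \eqref{values} gives $S_{j}\geq-2c_{0}/3>-1$ at every step.
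\end{proof}

We end by proving the three results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $N$ be the null $G_{\delta}$ set of Notation \ref{defN}. It depends on $\cG$ but not on the chosen member $g'$. Apply Algorithm \ref{alg} to $g=(g',\one_{X\setminus K})$. The points $y_{j}\in K$ converge to a point $x$ which lies in $K$ and in every $\overline{G_{j}}$. Hence $x\in N$.

Let $l\geq j\geq1$. Since $y_{l}\in G_{j-1}$ and the penalties are nonnegative, \eqref{values} gives
\[S_{j-1}-2^{2-j}c_{j}\leq V_{l}(y_{l})\leq V_{j-1}(y_{l})-c_{j}P_{j}(y_{l})\leq S_{j-1}-c_{j}P_{j}(y_{l}).\]
Thus $P_{j}(y_{l})\leq2^{2-j}$, and therefore
\[|a_{l}-a_{j}|^{2}\leq2^{2-j},\qquad\delta_{a_{j},\rho_{j}}(y_{l})\leq\beta_{j}:=2^{2-j}+2^{(2-j)/4}.\]
The first estimate shows that $a_{j}$ converges to some $a_{*}$, whose last coordinate is zero. The second passes to the limit by lower semicontinuity and gives $\delta_{a_{j},\rho_{j}}(x)\leq\beta_{j}$. Consequently
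\[\limsup_{s\to0}A_{s}(|g-a_{*}|^{2})(x)\leq2\beta_{j}+2|a_{j}-a_{*}|^{2}\qquad\mbox{for every }j.\]
The right hand side tends to zero as $j\to\infty$. Since $|g-a_{*}|\geq1$ outside $K$, this proves \eqref{lebesgue} for $g'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{afree}]
Take a compact subset $K$ of the given set with positive measure. Let $\cG$ consist of the restrictions to $K$ of the solutions with $|g|\leq1$. Suppose that $\Lambda=A(\xi)^{T}\zeta$ with $\xi\neq0$, and let $u\in C_{c}^{\infty}(\bbR^{k})$. Testing $\mathcal{A}g=0$ against $n^{-l}u(x)e^{in\xi\cdot x}\zeta$ gives
\[\int_{\bbR^{k}}u\,e^{in\xi\cdot x}\langle\Lambda,g\rangle\,dx=O(1/n),\]
uniformly in $g$. By density, the integral tends to zero uniformly in $g$ for every $u\in L^{1}(\bbR^{k})$.

Together with the Riemann--Lebesgue lemma, this shows that $\omega_{n}(x)=\cos(n\,\xi\cdot x)$ satisfies Definition \ref{deform} with $c=1/2$. Theorem \ref{abstract} applies, and \eqref{lebesgue} makes $x$ a Lebesgue point of the bounded solution. For the divergence operator, the range of $A(\xi)^{T}$ is $\bbR\xi$.
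\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a compact set $K\subset E$ of positive measure satisfying \eqref{nondeg}. Identify $(k-1)\times k$ matrices with $\bbR^{q}$, where $q=k(k-1)$. Let $\cG$ consist of Borel representatives of $Df|_{K}$ for the maps $f\colon X\to\bbR^{k-1}$ with $\LIP(f)\leq1/(kC_{K})$. By \eqref{Dbounds}, these representatives can be taken with values in the unit ball.

Let $\Lambda$ be any $(k-1)\times k$ matrix, with rows $\Lambda_{1},\ldots,\Lambda_{k-1}$. Some unit vector $\xi\in\bbR^{k}$ is orthogonal to all the rows, and
\[\langle\Lambda,Df\rangle=\sum_{i=1}^{k-1}\partial_{\Lambda_{i}}f_{i}.\]
By Proposition \ref{PIdeform}, $\Lambda$ is deformable for $\cG$. Let $N\subset K$ be the set given by Theorem \ref{abstract}.

Now let $f\colon X\to\bbR^{k-1}$ be Lipschitz. After multiplying $f$ by a positive constant, we may assume that $Df|_{K}\in\cG$. Take $x\in N$ and a matrix $a$ satisfying \eqref{lebesgue} for $Df$. By \eqref{Dbounds}, there is a constant $C'$ such that
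\[\Lip(f-a\varphi)\leq C'\big(|Df-a|\one_{K}+\one_{X\setminus K}\big)\qquad\mbox{almost everywhere}.\]
The right hand side is bounded, and its averages over $B(x,r)$ tend to zero. The same is therefore true of its $p$-th power.

Applying \eqref{poincare} and Lemma \ref{meantopoint} to each component of $f-a\varphi$, we obtain $\Lip(f-a\varphi)(x)=0$. Since $x\in K$, \eqref{nondeg} shows that $a$ is the only matrix with this property. Hence $f$ is differentiable at $x$ with $Df(x)=a$, and \eqref{strong} holds.
\end{proof}

\end{document}
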